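\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the local well-posedness of the complex Ginzburg-Landau equation in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuroda and \^Otani proved that the non-dissipative complex Ginzburg-Landau equation with a Sobolev subcritical nonlinearity $|u|^{q-2}u$ has a unique local strong solution for initial values in $H^1_0$ and square integrable forces. We give a short proof of this theorem. One test function shows that the solution of the linear equation lies in $L^{2(q-1)}$ of the space-time cylinder, and the nonlinear problem is then a contraction in a ball of this Lebesgue space. The only Sobolev embedding used in the estimates is $H^1_0\subset L^q$. The same estimate yields their blow-up alternative and their small global solutions. The argument is the same in every dimension and needs no regularity of the boundary.
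\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^N$ be a bounded domain and $T>0$. The subject of this paper is the complex Ginzburg-Landau equation
\begin{equation}\tag*{(CGL)}
\left\{
\begin{aligned}
&\partial_tu-(\lambda+i\alpha)\Delta u-(\kappa+i\beta)|u|^{q-2}u-\gamma u=f&&\text{in }(0,T)\times\Omega,\\
&u=0&&\text{on }(0,T)\times\partial\Omega,\\
&u(0,\cdot)=u_0&&\text{in }\Omega,
\end{aligned}
\right.
\end{equation}
for a complex-valued function $u$. Here $\lambda>0$, $q>2$, and $\alpha,\beta,\gamma,\kappa$ are arbitrary real numbers. The model has its roots in superconductivity (Ginzburg \& Landau \cite{GL}) and is widely used to describe pattern formation (Cross \& Hohenberg \cite{CH}).

For $\kappa<0$ the nonlinearity is dissipative, and global solutions are known under various conditions on the parameters; see Temam \cite{T} and Okazawa \& Yokota \cite{OY}.

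For $\kappa>0$ solutions may blow up (Cazenave, Dickstein \& Weissler \cite{CDW}). Shimotsuma, Yokota \& Yoshii \cite{SYY} developed a local theory for initial values in Lebesgue spaces. Kuroda \& \^Otani \cite{KO1} obtained unique local strong solutions for $u_0\in H^1_0(\Omega)$, $f\in L^2((0,T)\times\Omega)$ and
\[
2<q<2^*:=\begin{cases}+\infty&(N=1,2),\\ \frac{2N}{N-2}&(N\ge3).\end{cases}
\]
They combine Yosida approximation, the elliptic $H^2$ estimate, Gagliardo-Nirenberg inequalities, Ascoli's theorem and the Schauder-Tychonoff theorem, and prove uniqueness by a separate energy argument. In \cite{KO2} they treat unbounded domains by a two-stage approximation.

The simplest earlier route to such solutions known to us is a contraction in the maximal regularity class. A general form is given by Pr\"uss, Simonett \& Wilke \cite[Theorem 1.2]{PSW}, who apply it to the heat equation with a power nonlinearity in \cite[Section 3]{PSW}. Besides maximal regularity, this route uses the identification of the interpolation spaces between $L^2$ and $H^2\cap H^1_0$, a fractional Sobolev embedding, and a space-time interpolation estimate. One can trade these for the $H^2$ estimate and the second-order Gagliardo-Nirenberg inequality used in \cite{KO1}. Recent contraction arguments for Ginzburg-Landau equations appear in Cheng, Lyu, Sun \& Zheng \cite{CLSZ} (three-dimensional manifolds) and Xiao \& Zhang \cite{XZ} (the cubic case).

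Our purpose is to prove the theorems of \cite{KO1} without interpolation spaces, second-order Sobolev inequalities or regularized equations. Put $p=2(q-1)$. The proof has three steps.
\begin{enumerate}
\item Testing $-\Delta u$ against $|u|^{q-2}u$ and using $H_0^1\subset L^q$ bounds the $L^p$ norm of $u$ by the $L^2$ norms of $\nabla u$ and $\Delta u$.
\item One scalar differential inequality for the Fourier coefficients then puts the solution of the linear equation in $L^p$ of the cylinder.
\item The nonlinearity maps $L^p$ to $L^2$, with a small Lipschitz constant on a small ball. This gives both existence and uniqueness.
\end{enumerate}
All three steps, including the linear theory, are proved in full. There are no interpolation exponents to compute and no cases according to $N$ or $q$.

Each device has a history. Testing with powers is the basic step of Moser's iteration \cite{M}. De Pablo, Quir\'os, Rodr\'iguez \& V\'azquez \cite[Section 5]{PQRV} derive a Gagliardo-Nirenberg type inequality for fractional Laplacians in this way, and Lemma \ref{key} is a variant of their argument. The estimate in step 2 is the classical parabolic energy estimate. Iteration in a single space-time Lebesgue norm goes back at least to Fabes, Jones \& Rivi\`ere \cite{FJR}; see also Giga \cite{G}. Our contribution is the observation that these devices alone give the strong solutions of \cite{KO1}. The proof also covers arbitrary bounded open sets and, except for the alternative, the exponent $q=2^*$ when $N\geq3$. For smooth domains that endpoint is already within the scope of \cite{PSW}.

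Section 2 fixes the notation and states the theorems, and Section 3 treats the linear equation. Sections 4 to 7 prove, in this order, existence, the alternative, uniqueness and global existence for small data.

\section{Preliminaries}

Throughout, $\Omega$ is a nonempty bounded open subset of $\mathbb R^N$ and $Q_S:=(0,S)\times\Omega$. We write $|\cdot|_r$ for the norm of $L^r(\Omega)$ and $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$. The norm of $L^r(Q_S)$, for the $S$ under consideration, is $\|\cdot\|_r$. We call $q$ \emph{admissible} if $2<q<\infty$ and $q\le2^*$, and we set
\[
a:=\lambda+i\alpha,\qquad b:=\kappa+i\beta,\qquad g(z):=|z|^{q-2}z,\qquad p:=2(q-1).
\]
Thus $|g(u)|_2=|u|_p^{q-1}$ and $\|g(u)\|_2=\|u\|_p^{q-1}$.

Let $A=-\Delta$ with domain $D(A)=\{u\in H^1_0(\Omega)\mid\Delta u\in L^2(\Omega)\}$, normed by $|Au|_2$. Then $(Au,v)=\int_\Omega\nabla u\cdot\nabla\bar v\,dx$ for $u\in D(A)$ and $v\in H_0^1(\Omega)$. We use three textbook facts (see \cite[Chapter 9]{B} and \cite[Chapter 7]{GT}).
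\begin{itemize}
\item \emph{Sobolev's inequality.} For admissible $q$,
\begin{equation}\label{sob}
|v|_q\le C_q|\nabla v|_2\qquad\text{for all }v\in H^1_0(\Omega).
\end{equation}
\item \emph{The chain rule.} Let $u\in H^1_0(\Omega)$ be real-valued and $k>0$. Then $v=\max\{-k,\min\{u,k\}\}$ lies in $H^1_0(\Omega)$ and $\nabla v=1_{\{|u|<k\}}\nabla u$. If $\theta\in C^1(\mathbb R)$ and $\theta(0)=0$, then $\theta(v)\in H^1_0(\Omega)$ and $\nabla\theta(v)=\theta'(v)\nabla v$.
\item \emph{Eigenfunction expansion.} There is an orthonormal basis $(e_j)$ of $L^2(\Omega)$ with $Ae_j=\lambda_je_j$ and $0<\lambda_1\le\lambda_2\le\cdots$. One has $|\nabla v|_2^2=\sum\lambda_j|(v,e_j)|^2$ on $H^1_0(\Omega)$ and $|Av|_2^2=\sum\lambda_j^2|(v,e_j)|^2$ on $D(A)$.
\end{itemize}

In this notation (CGL) reads
\begin{equation}\tag*{(ACGL)}
u'+aAu-\gamma u=f+b\,g(u),\qquad u(0)=u_0.
\end{equation}
A \emph{solution on $[0,S]$} is a function $u\in C([0,S];L^2(\Omega))$ with $u(0)=u_0$ such that
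\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $u\in W^{1,2}(0,S;L^2(\Omega))$,
\item for a.e.\ $t$, $u(t)\in D(A)$ and the equation holds,
\item $Au$ and $g(u)$ belong to $L^2(Q_S)$.
\end{enumerate}
The condition on $g(u)$ in (iii) says exactly that $u\in L^p(Q_S)$.

This is the solution class of \cite{KO1}. There $\mathbb C$ is identified with $\mathbb R^2$ (the sign convention for $i$ is immaterial, since $\alpha,\beta$ are arbitrary), and $A$ and $g$ appear as the subdifferentials of $\varphi(u)=\frac12|\nabla u|_2^2$ and $\psi_q(u)=\frac1q|u|_q^q$. If $\Omega$ is of class $C^2$, as in \cite{KO1}, then $D(A)=H^2(\Omega)\cap H^1_0(\Omega)$ by \cite[Theorem 9.25]{B}. This identification plays no part in our proofs.

The following statements contain Theorems 1, 2 and 3 of \cite{KO1}.

\begin{Thm}[Local well-posedness]\label{lwp}
Let $q$ be admissible. Then $D(A)\subset L^p(\Omega)$. For every $u_0\in H^1_0(\Omega)$ and $f\in L^2(Q_T)$ there is $T_0\in(0,T]$ such that (ACGL) has a solution on $[0,T_0]$. On any interval $[0,S]\subset[0,T]$ there is at most one solution, and it belongs to $C([0,S];H^1_0(\Omega))$.

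Moreover, one $T_0$ can be chosen for a neighbourhood of $(u_0,f)$ in $H^1_0(\Omega)\times L^2(Q_T)$, on which the solution map into $C([0,T_0];H^1_0(\Omega))$ is Lipschitz continuous.
\end{Thm}

\begin{Thm}[Alternative]\label{alt}
In Theorem \ref{lwp}, assume $q<2^*$. Let $T_m$ be the supremum of the $S\le T$ for which a solution $u$ exists on $[0,S]$. Then either $T_m=T$, or $T_m<T$ and $\lim_{t\uparrow T_m}\varphi(u(t))=+\infty$.
\end{Thm}

\begin{Thm}[Small global solutions]\label{small}
Let $q$ be admissible and $\gamma<\lambda\lambda_1$. There is $r>0$, independent of $T$, with the following property. If $u_0\in H^1_0(\Omega)$ and $f\in L^2(Q_T)$, extended by zero to $t>T$, satisfy
\[
\varphi(u_0)\le r^2,\qquad\sup_{s\ge0}\int_s^{s+1}|f(t)|_2^2\,dt\le r^2,
\]
then every local solution extends to a solution on $[0,T]$.
\end{Thm}

\section{Solvability of the Linear Equation}

Consider the auxiliary problem
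\begin{equation}\tag*{(AE)}
u'+aAu-\gamma u=h\quad\text{on }(0,S),\qquad u(0)=u_0.
\end{equation}

\begin{Prop}\label{lin}
Let $0<S\le1$, $u_0\in H^1_0(\Omega)$ and $h\in L^2(Q_S)$. Then (AE) has exactly one solution $u=\mathcal L(u_0,h)$ in $W^{1,2}(0,S;L^2(\Omega))\cap L^2(0,S;D(A))$. It belongs to $C([0,S];H^1_0(\Omega))$, and for every admissible $q$,
\begin{equation}\label{est}
\sup_{0\le t\le S}|\nabla u(t)|_2+\|u\|_{2(q-1)}\le M_q\bigl(|\nabla u_0|_2+\|h\|_2\bigr),
\end{equation}
where $M_q\ge1$ depends only on $\Omega,q,\lambda,\gamma$.
\end{Prop}

The space-time bound comes from the following lemma.

\begin{Lem}\label{key}
For admissible $q$ there is $K=K(\Omega,q)$ such that
\[
|u|_p^{q-1}\le K\,|\nabla u|_2^{q-2}\,|Au|_2\qquad\text{for all }u\in D(A).
\]
In particular, $D(A)\subset L^p(\Omega)$.
\end{Lem}

\begin{proof}
Since $A$ acts separately on real and imaginary parts, we may assume that $u$ is real-valued, at the cost of a factor $2^{q-1}$ in $K$. Let $v=\max\{-k,\min\{u,k\}\}$ and $w=|v|^{q/2}$. As $q>2$, the chain rule gives $w,g(v)\in H^1_0(\Omega)$. With $c=\frac{q^2}{4(q-1)}$,
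\[
|\nabla w|_2^2=\frac{q^2}4\int_\Omega|v|^{q-2}|\nabla v|^2dx
=c\int_\Omega\nabla u\cdot\nabla g(v)\,dx=c\,(Au,g(v)).
\]
We apply H\"older's inequality, and then \eqref{sob} to both $u$ and $w$:
\[
|g(v)|_2^2=\int_\Omega|v|^{q-2}w^2dx\le|u|_q^{q-2}|w|_q^2
\le c\,C_q^q\,|\nabla u|_2^{q-2}\,|Au|_2\,|g(v)|_2.
\]
Since $v$ is bounded, $|g(v)|_2=|v|_p^{q-1}$ is finite. It is therefore at most $c\,C_q^q|\nabla u|_2^{q-2}|Au|_2$. Let $k\to\infty$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Multiplying $u$ and $h$ by $e^{-\gamma t}$ changes each norm in \eqref{est} by a factor of at most $e^{|\gamma|}$, so we may assume $\gamma=0$. The coefficients $c_j=(u,e_j)$ of a solution must satisfy
\begin{equation}\label{ode}
c_j'+a\lambda_jc_j=h_j:=(h,e_j),\qquad c_j(0)=(u_0,e_j),
\end{equation}
which proves uniqueness. Conversely, define $c_j$ by \eqref{ode}. Multiplying by $2\lambda_j\bar c_j$ and taking real parts, we get
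\[
\frac{d}{dt}\lambda_j|c_j|^2+2\lambda\lambda_j^2|c_j|^2
=2\operatorname{Re}(h_j\lambda_j\bar c_j)\le\lambda\lambda_j^2|c_j|^2+\lambda^{-1}|h_j|^2.
\]
Hence both $\sup_t\lambda_j|c_j|^2$ and $\lambda\int_0^S\lambda_j^2|c_j|^2dt$ are at most
\[
m_j:=\lambda_j|c_j(0)|^2+\lambda^{-1}\int_0^S|h_j|^2dt,
\]
and $m:=\sum m_j=|\nabla u_0|_2^2+\lambda^{-1}\|h\|_2^2$ is finite. So the series $u=\sum c_je_j$ converges in $C([0,S];H^1_0(\Omega))$ and in $L^2(0,S;D(A))$. By \eqref{ode} the differentiated series converges in $L^2(Q_S)$, and $u$ solves (AE). Finally $\sup_t|\nabla u|_2^2\le m$ and $\lambda\|Au\|_2^2\le m$, so Lemma \ref{key}, squared and integrated in time, gives
\[
\|u\|_p^p\le K^2m^{q-2}\|Au\|_2^2\le K^2\lambda^{-1}m^{p/2}.
\]
This proves \eqref{est}.
\end{proof}

A solution of (ACGL) solves (AE) with $h=f+b\,g(u)\in L^2$. Proposition \ref{lin}, applied on successive intervals of length at most one, shows that it is continuous in $H^1_0(\Omega)$. Any time may therefore serve as a new initial time. Also, by (i)--(iii), solutions on adjacent intervals that agree at the common endpoint form a solution on the union.

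\section{Proof of Theorem \ref{lwp} (Existence)}

Write $M=M_q$. As a map of $\mathbb R^2$, $g$ is $C^1$, and its derivative at $z$ has norm $(q-1)|z|^{q-2}$. The mean value inequality and H\"older's inequality with $\frac{q-2}p+\frac1p=\frac12$ give
\[
\|g(u)-g(v)\|_2\le(q-1)\bigl(\|u\|_p+\|v\|_p\bigr)^{q-2}\|u-v\|_p.
\]
Since $q>2$, we can fix $\rho_0>0$, independent of $S$, $T$ and the data, such that
\begin{equation}\label{lip}
M|b|\,\|g(u)-g(v)\|_2\le\tfrac12\|u-v\|_p\qquad\text{whenever }\|u\|_p,\|v\|_p\le\rho_0.
\end{equation}

\begin{Lem}\label{fix}
Let $0<S\le\min\{1,T\}$ and $0<\rho\le\rho_0$. If $\|\mathcal L(u_0,f)\|_p\le\rho/2$, then (ACGL) has a solution on $[0,S]$ with $\|u\|_p\le\rho$.
\end{Lem}

\begin{proof}
On the ball $\{\|v\|_p\le\rho\}$ of $L^p(Q_S)$ define $\mathcal F(v):=\mathcal L(u_0,f+b\,g(v))$. By the linearity of $\mathcal L$, \eqref{est} and \eqref{lip}, $\mathcal F$ is Lipschitz continuous with constant $\frac12$. Since $\|\mathcal F(0)\|_p\le\rho/2$, it maps the ball into itself, and so it has a fixed point $u$. This $u$ lies in $L^p(Q_S)$ and solves (AE) with $h=f+b\,g(u)$ in the class of Proposition \ref{lin}. Thus (i)--(iii) hold.
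\end{proof}

\begin{proof}[Proof of Theorem \ref{lwp} (Existence)]
By Proposition \ref{lin}, $|\mathcal L(u_0,f)|^p$ is integrable on $Q_{\min\{1,T\}}$. Hence, for $S=T_0$ small enough,
\begin{equation}\label{open}
\|\mathcal L(u_0,f)\|_{L^p(Q_S)}<\rho_0/2,
\end{equation}
and Lemma \ref{fix} applies with $\rho=\rho_0$.
\end{proof}

\section{Proof of Theorem \ref{alt}}

Subcriticality is needed only in this section. The solutions on the intervals $[0,S]$, $S<T_m$, are restrictions of one function $u$ by the uniqueness proved, independently, in Section 6.

\begin{proof}[Proof of Theorem \ref{alt}]
Choose $\tilde q\in(q,2^*)$ and put $\tilde p=2(\tilde q-1)>p$. H\"older's inequality and \eqref{est} for $\tilde q$ give, for $S\le\min\{1,T\}$,
\[
\|\mathcal L(u_0,f)\|_p\le(S|\Omega|)^{\frac1p-\frac1{\tilde p}}M_{\tilde q}\bigl(|\nabla u_0|_2+\|f\|_{L^2(Q_T)}\bigr).
\]
The same bound holds from any initial time. By Lemma \ref{fix}, for each $R$ there is therefore $\sigma>0$ such that, whenever $t_0<T_m$ and $|\nabla u(t_0)|_2\le R$, the solution on $[0,t_0]$ continues to $[0,\min\{t_0+\sigma,T\}]$.

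Suppose that $T_m<T$ and $|\nabla u(t_n)|_2\le R$ along some sequence $t_n\uparrow T_m$. Taking $t_0=t_n>T_m-\sigma$, we obtain a solution beyond $T_m$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{lwp} (Uniqueness)}

\begin{proof}[Proof of Theorem \ref{lwp} (Uniqueness and dependence on the data)]
Let $u,\tilde u$ be solutions on $[0,S]$, $S\le1$, with data $(u_0,f)$ and $(\tilde u_0,\tilde f)$, and suppose $\|u\|_p,\|\tilde u\|_p\le\rho_0$. By the uniqueness in Proposition \ref{lin},
\[
u-\tilde u=\mathcal L\bigl(u_0-\tilde u_0,\ f-\tilde f+b\,g(u)-b\,g(\tilde u)\bigr).
\]
We apply \eqref{est} and absorb the nonlinear term by \eqref{lip}:
\begin{equation}\label{dep}
\sup_{0\le t\le S}|\nabla(u-\tilde u)(t)|_2\le M\bigl(|\nabla(u_0-\tilde u_0)|_2+\|f-\tilde f\|_2\bigr).
\end{equation}

Now let $u,\tilde u$ be any two solutions on $[0,S]\subset[0,T]$ with the same data. By continuity there is a largest $t_0\le S$ such that they agree on $[0,t_0]$. Suppose $t_0<S$. By (iii), both have norm at most $\rho_0$ in $L^p((t_0,t_0+\tau)\times\Omega)$ for small $\tau>0$. Then \eqref{dep}, with initial time $t_0$, shows that they agree up to $t_0+\tau$, a contradiction. Hence $u=\tilde u$.

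Finally, by \eqref{est}, condition \eqref{open} with $S=T_0$ defines an open set of data. On this set Lemma \ref{fix} provides solutions with $\|u\|_p\le\rho_0$, and \eqref{dep} is the asserted Lipschitz continuity.
\end{proof}

\section{Proof of Theorem \ref{small}}

We show that a small ball of $H^1_0(\Omega)$ is preserved by each unit time step.

\begin{proof}[Proof of Theorem \ref{small}]
Put $\delta:=1-e^{\gamma-\lambda\lambda_1}\in(0,1)$. For $v\in H^1_0(\Omega)$, the $j$-th coefficient of $\mathcal L(v,0)(t)$ is $e^{(\gamma-a\lambda_j)t}(v,e_j)$. Hence
\begin{equation}\label{decay}
|\nabla\mathcal L(v,0)(1)|_2\le(1-\delta)|\nabla v|_2.
\end{equation}
Since $q-1>1$, we can choose $\varepsilon>0$, and then $r$, independently of $T$, so that
\[
4M\varepsilon\le\rho_0,\qquad M|b|(4M\varepsilon)^{q-1}\le\frac{\delta\varepsilon}2,\qquad r:=\frac{\delta\varepsilon}{2M}\le\frac\varepsilon2.
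\]
In particular $|\nabla u_0|_2\le\sqrt2\,r\le\varepsilon$.

Suppose that $u$ has been constructed up to an integer time $n\in[0,T)$, with $|\nabla u(n)|_2\le\varepsilon$. Put $S=\min\{1,T-n\}$ and $f_n=f(n+\cdot)$. By \eqref{est},
\[
\|\mathcal L(u(n),f_n)\|_p\le M(\varepsilon+r)\le2M\varepsilon.
\]
Lemma \ref{fix} with $\rho=4M\varepsilon$ continues $u$ to $[0,n+S]$, and $u_n=u(n+\cdot)$ satisfies $\|u_n\|_p\le4M\varepsilon$. If $n+S=T$, we are done. Otherwise $S=1$, and we apply \eqref{decay} and \eqref{est} to $u_n=\mathcal L(u(n),0)+\mathcal L(0,f_n+b\,g(u_n))$:
\[
|\nabla u(n+1)|_2\le(1-\delta)\varepsilon+Mr+M|b|(4M\varepsilon)^{q-1}\le\varepsilon.
\]
After finitely many steps we have a solution on $[0,T]$. By uniqueness it extends every local solution.
\end{proof}

\end{document}
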